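\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\itw}{\operatorname{itw}}
\newcommand{\ipw}{\operatorname{ipw}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newenvironment{subproof}[1][Proof]{\begin{proof}[#1]}{\end{proof}}

\title{Asymptotically tight bounds on the iterated path-width of graphs with no clique minor or odd clique minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iterated tree-width and iterated path-width measure how many times the bags of a decomposition must be decomposed again before only cliques remain.
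Illingworth, Karol, Liu, Micek, Mohar, Norin, Steiner and Wood bounded these parameters for graphs with no $K_t$ minor and for graphs with no odd $K_t$ minor, and left the tightness of their bounds open.
We show that the maximum iterated path-width is $(\frac43+o(1))t$ in the first class and $(\frac32+o(1))t$ in the second, improving $4t-8$ and $10t-18$.
For the variant in which cliques cost nothing, the maximum is $(1+o(1))t$ in both classes, improving $4t-12$ and $8t-16$.
We also determine asymptotically both variants of iterated tree-width for graphs with no odd $K_t$ minor.
\end{abstract}

\section{Introduction}

A \emph{tree-decomposition} of a graph\footnote{Graphs are finite and simple, and the null graph counts as complete. Logarithms are natural unless a base is shown.} $G$ assigns a \emph{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree, so that every edge has both ends in some bag and the bags containing any given vertex form a nonempty subtree.
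It is a \emph{path-decomposition} if the tree is a path.
Illingworth et al.\ \cite{iterated} defined the \emph{iterated path-width} of $G$ by $\ipw(G)=|V(G)|$ if $G$ is complete, and otherwise by
\[
\ipw(G)=1+\min\max_x\,\ipw(G[B_x]),
\]
where the minimum is over all path-decompositions whose bags are proper subsets of $V(G)$.
The parameter $\ipw^*$ obeys the same recursion but has value $0$ on complete graphs.
Using tree-decompositions instead gives the two versions $\itw$ and $\itw^*$ of \emph{iterated tree-width}.
Thus $\ipw^*(G)\le1$ exactly when $G$ is an interval graph, and $\itw^*(G)\le1$ exactly when $G$ is chordal.

The following question is left open in \cite[Table 1]{iterated}, where upper bounds are given that are not known to be tight.

\begin{question}\label{q:main}
How large can these parameters be for a graph with no $K_t$ minor, or with no odd $K_t$ minor?
\end{question}

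One approach to Question \ref{q:main} is through the chromatic number $\chi$, since $\itw^*\le\chi$, $\ipw^*\le\frac32\chi$ and $\ipw\le2\chi$ \cite{iterated}.
Another, which gives the bounds in \cite{iterated}, is to lower the order of the largest clique minor by one in a bounded number of rounds of decomposition.
In this paper we show instead that $o(t)$ rounds suffice to reach a graph that is nearly complete, and we then compare the remaining rounds directly with branch sets of a minor.

\subsection{Graphs with no clique minor}

A \emph{$K_t$ minor} in $G$ is a family of $t$ disjoint vertex sets, called \emph{branch sets}, each inducing a connected subgraph, with an edge between every two of them.
For $t\ge4$, it is proved in \cite{iterated} that every graph with no $K_t$ minor satisfies $\ipw^*\le4t-12$ and $\ipw\le4t-8$.
Our first result gives the correct leading constants.

\begin{restatable}{theorem}{mainminor}\label{thm:minor}
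Over all graphs with no $K_t$ minor, the maximum of $\ipw^*$ is $(1+o(1))t$ and the maximum of $\ipw$ is $(\frac43+o(1))t$.
\end{restatable}

Note that the bound $\chi\le t-1$ of Hadwiger's conjecture would give only $\frac32t$ and $2t$ through the inequalities above.

\subsection{Graphs with no odd clique minor}

An \emph{odd $K_t$ minor} in $G$ consists of $t$ disjoint trees in $G$ whose vertices are colored black and white, so that every edge of a tree has ends of different colors, and every two trees are joined by an edge with ends of the same color.
A graph with no $K_t$ minor has no odd $K_t$ minor, but the second class is much larger, as it contains all bipartite graphs when $t\ge3$.
For this class and $t\ge4$, the bounds in \cite{iterated} are
\[
\itw^*\le4t-8,\qquad \ipw^*\le8t-16,\qquad \itw\le5t-9,\qquad \ipw\le10t-18.
\]
Our second result determines all four maxima asymptotically.

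\begin{restatable}{theorem}{mainodd}\label{thm:odd}
Over all graphs with no odd $K_t$ minor, the maxima of $\itw^*$ and $\ipw^*$ are both $(1+o(1))t$, and the maxima of $\itw$ and $\ipw$ are both $(\frac32+o(1))t$.
\end{restatable}

K\"uhn, Sauermann, Steiner and Wigderson \cite{KSSW} constructed graphs with no odd $K_t$ minor and chromatic number at least $(\frac32-o(1))t$.
So the bound on $\itw^*$ in Theorem \ref{thm:odd} cannot be obtained from $\itw^*\le\chi$.

\subsection{Paper outline}

Section \ref{sec:reduction} sketches the argument and reduces the upper bounds to nearly complete graphs, which are treated in Section \ref{sec:dense}.
In Section \ref{sec:examples} we give matching examples and deduce Theorems \ref{thm:minor} and \ref{thm:odd}.
Section \ref{sec:conclusion} discusses the error terms.

\section{Reduction to nearly complete graphs}\label{sec:reduction}

Throughout Sections \ref{sec:reduction} and \ref{sec:dense}, $t$ is sufficiently large and $L=\log t$.
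Asymptotic notation refers to $t\to\infty$ and is uniform over the graphs considered.
We write $\overline G$ for the complement of $G$, $\omega(G)$ for its clique number, and $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$.
Two disjoint vertex sets are \emph{anticomplete} if no edge joins them.

Let us first describe the idea.
We repeatedly choose a path-decomposition and pass to its worst bag.
A bounded number of such rounds leaves polynomially many vertices.
From then on, we use only one kind of decomposition, which removes $b$ vertices whenever the complement contains a half graph of order $b$.
Until the graph is nearly complete, we can take $b$ so large that the total number of rounds is $o(t)$.
Afterwards we always take $b$ as large as possible.
When no half graph of order $b+1$ is left, the vertices removed in groups of $b$ can be regrouped into branch sets of size $b$, so each round is paid for by one branch set.

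We use the following facts from \cite[Table 1 and Lemmas 1.1 and 2.1]{iterated}.
For every $n$-vertex graph $G$,
\begin{equation}\label{eq:small}
\itw^*(G)\le\ipw^*(G)\le\tfrac n2,\qquad
\itw(G)\le\ipw(G)\le\min\{n,\tfrac n2+\omega(G)\},
\end{equation}
and deleting a vertex decreases each of $\ipw^*$ and $\ipw$ by at most one.

Fix $p\in\{\ipw^*,\ipw\}$.
Write $G\to_kG'$ if $G'$ is an induced subgraph of $G$ with $p(G)\le k+p(G')$; we call $k$ the \emph{cost}.
Costs add along a sequence of such steps.
The \emph{half graph of order $b$} has vertices $u_1,\dots,u_b,w_1,\dots,w_b$ and edges $u_iw_j$ for $i+j\le b+1$.
A graph \emph{contains} a half graph if it has one as a subgraph, not necessarily induced.

Part (b) of the next lemma is closely related to the inequality $\ipw^*\le2\itw^*$ of \cite[Lemma 6.1]{iterated}.

\begin{lemma}\label{lem:moves}
Let $G$ be a graph.
\begin{enumerate}[label=(\alph*)]
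\item Every path-decomposition of $G$ has a bag $B$ with $G\to_1G[B]$.
\item For every tree-decomposition of $G$, some subset $B'$ of a bag satisfies $G\to_2G[B']$.
\item If $Y\subseteq V(G)$ and every component of $G[Y]$ has at most $k$ vertices, then $G\to_1G'$ for some $G'$ with $|V(G')\cap Y|\le k$.
\item If $\overline G$ contains a half graph of order $b$, then $G\to_1G'$ for some $G'$ with $|V(G')|=|V(G)|-b$. In particular, this holds if $G$ has two anticomplete sets of size $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) is trivial if some bag is $V(G)$, which is always the case when $G$ is complete.
Otherwise it follows from the definition of $p$.

For (b), root the tree and list its nodes $x_1,x_2,\dots$ in depth-first preorder.
Let $T_v$ be the subtree of nodes whose bags contain $v$.
Let $Y_i$ be the set of vertices $v$ such that $T_v$ contains nodes $x_a,x_c$ with $a\le i\le c$.
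The sets $Y_i$ form a path-decomposition of $G$.
If $v\in Y_i$, then $x_i$ is a descendant of the top node of $T_v$ (or equals it), because the descendants of a node are consecutive in preorder.
Thus $T_v$ meets the path $P_i$ from the root to $x_i$.
By the Helly property of subtrees, the sets $B_x\cap Y_i$ with $x\in V(P_i)$ form a path-decomposition of $G[Y_i]$.
Now apply (a) twice.

For (c), take one bag $(V(G)\setminus Y)\cup V(D)$ for each component $D$ of $G[Y]$.

For (d), let $B_i=V(G)\setminus\{u_1,\dots,u_i,w_1,\dots,w_{b-i}\}$ for $0\le i\le b$.
Then $u_a\in B_i$ exactly when $i\le a-1$, and $w_c\in B_i$ exactly when $i\ge b-c+1$.
So the only pairs lying in no common bag are the pairs $u_aw_c$ with $a+c\le b+1$, and these are not edges of $G$.
Hence $B_0,\dots,B_b$ is a path-decomposition, and (a) applies.
\end{proof}

\subsection{Bounding the number of vertices}

A graph has \emph{layered tree-width} at most $k$ if its vertices can be partitioned into layers $V_0,V_1,\dots$, with every edge inside a layer or between consecutive layers, so that in some tree-decomposition every bag has at most $k$ vertices in each layer.
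We need three known results.
The first combines the polynomial form of the Graph Minor Structure Theorem, due to Gorsky, Seweryn and Wiederrecht \cite{GSW}, with the bound of Dujmovi\'c, Morin and Wood \cite{DMW} on the layered tree-width of almost-embeddable graphs.

\begin{theorem}[\cite{DMW,GSW}]\label{thm:structure}
There is a constant $c_1$ such that for all $s\ge5$, every graph with no $K_s$ minor has a tree-decomposition in which each bag, after deleting at most $s^{c_1}$ vertices, induces a graph of layered tree-width at most $s^{c_1}$.
\end{theorem}

The second is a consequence of the existence of lean tree-decompositions.

\begin{theorem}[Thomas \cite{Thomas}]\label{thm:lean}
Every graph $G$ has a tree-decomposition such that any two subsets $Z_1,Z_2$ of the same bag with $|Z_1|=|Z_2|$ are joined by $|Z_1|$ disjoint paths in $G$.
\end{theorem}

The third is due to Geelen, Gerards, Reed, Seymour and Vetta.

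\begin{theorem}[\cite{GGRSV}]\label{thm:block}
There is a constant $c_2$ with the following property.
Let $G$ have no odd $K_t$ minor, and let $\mu$ be a $K_s$ minor in $G$.
Suppose that either $s\ge c_2t\sqrt{\log t}$, or $s\ge12t$ and $\mu$ is a $K_s$ minor in a bipartite subgraph of $G$.
Then there are a set $X$ of fewer than $8t$ vertices and a bipartite block $U$ of $G-X$ that meets every branch set of $\mu$ disjoint from $X$.
\end{theorem}

In the situation of Theorem \ref{thm:block}, let $D$ be the vertex set of a component of $G-X-V(U)$.
Since $U$ is a block of $G-X$, at most one vertex of $U$ has a neighbor in $D$.
So $|X\cup N(D)|\le8t$.
A branch set that avoids $X\cup N(D)$ is connected and meets $U$, so it also avoids $D$.
Therefore
\begin{equation}\label{eq:side}
|N(D)|\le8t,\ \text{ and at least $s-8t$ branch sets are disjoint from $D\cup N(D)$.}
\end{equation}

\begin{lemma}\label{lem:poly}
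There is a constant $c$ such that if $G$ has no odd $K_t$ minor, then $G\to_7G'$ for some $G'$ with at most $t^c$ vertices.
\end{lemma}

\begin{proof}
Let $s=\lceil tL\rceil$.
By Lemma \ref{lem:moves}(b), we have $G\to_2G[B']$, where $B'$ is a subset of a bag $B$ of the decomposition in Theorem \ref{thm:lean}.

First assume that $G[B]$ has no $K_s$ minor.
By Theorem \ref{thm:structure} and Lemma \ref{lem:moves}(b), at cost $2$ we reach a graph with a set $A$ of at most $s^{c_1}$ vertices whose deletion leaves layered tree-width at most $s^{c_1}$.
Let $V_0,V_1,\dots$ be the layers.
At cost $1$ we pass to a bag $A\cup V_i\cup V_{i+1}$.
This bag induces a graph having a tree-decomposition with bags of size at most $3s^{c_1}$, so at cost $2$ we reach a graph with at most $3s^{c_1}$ vertices.

Now assume that $G[B]$ has a $K_s$ minor.
Apply Theorem \ref{thm:block} to this minor in $G$, obtaining $X$ and $U$.
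Let $D$ be the vertex set of a component of $G-X-V(U)$.
By \eqref{eq:side}, more than $8t$ vertices of $B$ lie outside $D$.
Every path from $D$ to a vertex outside $D$ meets $N(D)$, so the choice of the decomposition gives $|B\cap D|\le8t$.
Thus $B'\setminus X$ is the union of two independent sets and a set inducing components with at most $8t$ vertices.
Three applications of Lemma \ref{lem:moves}(c) leave at most $16t+2$ vertices.
\end{proof}

\subsection{Anticomplete sets}

The next lemma uses two standard devices: deleting a largest non-expanding set, and building branch sets from small hitting sets joined by short paths.
See \cite{KN,KS} for related constructions of minors in expanders.

\begin{lemma}\label{lem:large}
Let $c$ be fixed, and let $G$ be an $n$-vertex graph with no odd $K_t$ minor, where $tL^{18}\le n\le t^c$.
Then $G$ has two anticomplete sets of size $m=\lceil nL^2/t\rceil$.
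\end{lemma}

\begin{proof}
Suppose that it does not.
Call a vertex set \emph{connected} if it induces a connected subgraph.

\begin{claim}\label{cl:clean}
Every set $W$ of at least $n/4$ vertices has a subset $W'$ with $|W\setminus W'|<m$ such that every nonempty $Z\subseteq W'$ lies in a connected subset of $W'$ of size at most $L^2|Z|$.
\end{claim}

\begin{subproof}[Proof of Claim \ref{cl:clean}]
Let $A\subseteq W$ be a largest set with $|A|\le2m$ and $|N(A)\cap W|\le|A|$.
At least $n/4-4m\ge m$ vertices lie outside $A\cup N(A)$ in $W$, so $|A|<m$.
Let $W'=W\setminus A$.
Every nonempty $Y\subseteq W'$ with $|Y|\le m$ satisfies $|N(Y)\cap W'|>|Y|$, since otherwise $A\cup Y$ contradicts the choice of $A$.
So every ball of radius $\lceil\log_2m\rceil$ in $G[W']$ has at least $m$ vertices, and any two such balls intersect or are joined by an edge.
Hence $G[W']$ has diameter $O(L)$, which implies the claim.
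\end{subproof}

Let $s=\lceil tL\rceil$, and partition $V(G)$ into sets $V_1,V_2$ of size at least $\lfloor n/2\rfloor$.

\begin{claim}\label{cl:grow}
There are disjoint connected sets $X_1,\dots,X_s\subseteq V_1$, each of size at most $n/(5s)$, such that each set $N_i=N(X_i)\cap V_2$ has size at least $n/L^6$.
\end{claim}

\begin{subproof}[Proof of Claim \ref{cl:grow}]
Suppose that $X_1,\dots,X_{i-1}$ have been chosen.
Apply Claim \ref{cl:clean} to the rest of $V_1$ to obtain $W'$.
We choose vertices of $W'$ one at a time until they have at least $n/L^6$ neighbors in $V_2$ in total.
At each step, let $R$ be the set of vertices of $V_2$ with no chosen neighbor.
Any $m$ vertices of $W'$ together have more than $|R|-m\ge n/4$ neighbors in $R$.
So one of them has at least $n/(4m)\ge t/(5L^2)$ neighbors in $R$, and we choose it.
We stop after at most $6n/(tL^4)$ steps.
The chosen vertices lie in a connected set $X_i\subseteq W'$ of size at most $6n/(tL^2)\le n/(5s)$.
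\end{subproof}

Next we find disjoint connected sets $Y_1,\dots,Y_s\subseteq V_2$, each of size at most $L^{10}$ and each meeting all of $N_1,\dots,N_s$.
Given $Y_1,\dots,Y_{i-1}$, apply Claim \ref{cl:clean} to the rest of $V_2$ to obtain $W'$.
Then $|V_2\setminus W'|\le sL^{10}+m\le n/(2L^6)$, so $|N_j\cap W'|\ge n/(2L^6)$ for every $j$.
A sample of $\lceil3L^7\rceil$ independent uniformly random vertices of $W'$ misses a given $N_j$ with probability at most $t^{-3/2}<1/s$.
So some sample meets every $N_j$, and we extend it to a connected set $Y_i\subseteq W'$ of size at most $L^{10}$.

The sets $X_i\cup Y_i$ form a $K_s$ minor.
Let $X$ and $U$ be given by Theorem \ref{thm:block}.
Suppose that some component of $G-X-V(U)$ has a vertex set $D$ of size at least $m$.
Then fewer than $m$ vertices lie outside $D\cup N(D)$.
By \eqref{eq:side}, some $N_i$ is disjoint from $D$, so $n/L^6\le|N_i|<m+8t$, a contradiction.

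So every component of $G-X-V(U)$ has fewer than $m$ vertices.
Together they have fewer than $3m$ vertices, since otherwise they can be grouped into two anticomplete sets of size at least $m$.
Hence $|V(U)|\ge n-3m-8t\ge4m$.
As $U$ is bipartite, $G$ has an independent set of size $2m$, a contradiction.
\end{proof}

For smaller graphs we use a density argument.
Let $\delta=\exp(-L^{1/10})$, and note that $\delta L^a\to0$ for every constant $a$.

\begin{lemma}\label{lem:medium}
Let $G$ be an $n$-vertex graph with no odd $K_t$ minor, where $t/L\le n\le tL^{18}$.
If $\overline G$ has at least $\delta n^2$ edges, then $G$ has two anticomplete sets of size $m=\lceil nL^{1/4}/t\rceil$.
\end{lemma}

\begin{proof}
Suppose that it does not.
Then every independent set of $G$ has size less than $2m<t$.

We first show that $G$ has average degree at most $Ct\sqrt L$ for an absolute constant $C$.
Otherwise, by Mader's theorem \cite{Mader}, $G$ has a $k$-connected subgraph $G'$ with $k=\lfloor\frac C4t\sqrt L\rfloor$.
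Some bipartite subgraph of $G'$ has average degree at least $k/2$.
If $C$ is large, this subgraph has a $K_{12t}$ minor by the theorem of Kostochka and Thomason \cite{Kostochka,Thomason}.
Apply Theorem \ref{thm:block} to $G'$.
Since $G'-X$ is $2$-connected, it equals the bipartite block $U$, and it has at least $2t$ vertices.
We may take $G'$ to be an induced subgraph of $G$, so this gives an independent set of size $t$ in $G$, a contradiction.

Let $\beta n$ be the average degree of $\overline G$.
By the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, $\overline G$ contains $K_{m,m}$ if $\beta n\ge m$ and $n\binom{\beta n}{m}>(m-1)\binom nm$.
Since $m/n\le t^{-1/2}$, it suffices to show that $\beta>m/n$ and $(\beta-m/n)^m\ge t^{-1/2}$.

If $n\le tL^{3/5}$, then $m\le2L^{17/20}$ and $\beta-m/n\ge\delta$.
So $(\beta-m/n)^m\ge\exp(-2L^{19/20})\ge t^{-1/2}$.

If $n>tL^{3/5}$, then $\gamma=1-\beta+m/n$ satisfies $\gamma\le2Ct\sqrt L/n\le\frac12$ and $\gamma m\le4CL^{3/4}$.
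So $(1-\gamma)^m\ge\exp(-2\gamma m)\ge t^{-1/2}$.

In both cases $\overline G$ contains $K_{m,m}$, a contradiction.
\end{proof}

Let $\Delta=t/L^{100}$.
We call a graph \emph{nearly complete} if it has at most $tL^{18}$ vertices and its complement has maximum degree at most $\Delta$.
This property passes to induced subgraphs.

\begin{lemma}\label{lem:reduce}
If $G$ has no odd $K_t$ minor, then $G\to_{o(t)}H$ for some nearly complete graph $H$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:poly}, we may start with at most $t^c$ vertices.
While there are at least $tL^{18}$ vertices, Lemmas \ref{lem:large} and \ref{lem:moves}(d) remove at least an $L^2/t$ fraction of them at cost $1$.
The total cost of these steps is $O(t/L)$.

Then, while the hypotheses of Lemma \ref{lem:medium} hold, we remove at least an $L^{1/4}/t$ fraction of the vertices at cost $1$.
The number of vertices stays between $t/L$ and $tL^{18}$ until the last step, so the total cost is $O(tL^{-1/4}\log L)$.

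Suppose that $n$ vertices remain.
If $n<t/L$, delete them all.
Otherwise the complement has fewer than $\delta n^2$ edges, so at most $2\delta n^2/\Delta=o(t)$ vertices have degree more than $\Delta$ in it.
Delete these vertices.
\end{proof}

\section{Nearly complete graphs}\label{sec:dense}

Let $\theta=t/L^{20}$.
When a graph $H$ is under discussion and $F=\overline H$, we refer to neighbors in $F$ as \emph{$F$-neighbors}; the word ``adjacent'' refers to $H$.

\subsection{Half graphs of order three}

We first treat the graphs whose complements contain no half graph of order three.
Here most branch sets are single vertices or edges, as is common in work on Hadwiger's conjecture for dense graphs (see \cite{PST}).
For odd minors we use the following special case of the conflict-free matching theorems of Delcourt and Postle and of Glock, Joos, Kim, K\"uhn and Lichev.

\begin{theorem}[\cite{DP,GJKKL}]\label{thm:conflict}
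For all $\Lambda,\eta>0$, the following holds for all sufficiently large $N$.
Let $J$ be a bipartite graph with parts of size $N$ and minimum degree at least $N-N^{3/4}$.
Suppose that some pairs of disjoint edges of $J$ are declared to \emph{conflict}, so that
\begin{itemize}
\item every edge conflicts with at most $\Lambda N$ edges,
\item for every edge $e$ and vertex $v$, at most $N^{3/4}$ edges incident with $v$ conflict with $e$, and
\item for any two distinct edges, at most $N^{3/4}$ edges conflict with both.
\end{itemize}
Then $J$ has a matching of at least $(1-\eta)N$ edges, no two of which conflict.
\end{theorem}

\begin{lemma}\label{lem:three}
Let $H$ be a nearly complete graph with no odd $K_t$ minor such that $F=\overline H$ contains no half graph of order three.
Let $n=|V(H)|$ and $\omega=\omega(H)$.
Then $H$ has
\begin{enumerate}[label=(\alph*)]
\item a clique minor with at least $\frac12(n+\omega)-o(t)$ branch sets,
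\item an odd clique minor with at least $\frac13(n+2\omega)-o(t)$ trees, each containing a black vertex, and
\item an odd clique minor with at least $\frac12n-o(t)$ trees, each consisting of one black and one white vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex \emph{low} if it has degree at most four in $F$.

\begin{claim}\label{cl:low}
If distinct vertices $u,u'$ have distinct common $F$-neighbors $w_1,w_2$, and $u$ has an $F$-neighbor $w_3\notin\{u',w_1,w_2\}$, then $w_1$ is low.
\end{claim}

\begin{subproof}[Proof of Claim \ref{cl:low}]
Otherwise $w_1$ has an $F$-neighbor $u''\notin\{u,u',w_2,w_3\}$, and $u,u',u'',w_1,w_2,w_3$ give a half graph of order three in $F$.
\end{subproof}

A pair of vertices is \emph{good} if they are adjacent and have at most one common $F$-neighbor.
Every vertex $u$ lies in at most $4\Delta$ pairs that are not good.
Indeed, at most $\Delta$ vertices are not adjacent to $u$.
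If $u$ has at most two $F$-neighbors, then at most $\Delta$ vertices share two $F$-neighbors with $u$.
If $u$ has at least three, then by Claim \ref{cl:low}, every adjacent vertex sharing two $F$-neighbors with $u$ shares a low one, and there are at most $3\Delta$ such vertices.

Let $Z$ be a clique of size $\omega$.
Choose $Z'\subseteq Z$ and a family $M$ of disjoint good pairs in $V(H)\setminus Z$ such that
\begin{itemize}
\item no pair in $M$ has a common $F$-neighbor in $Z'$, and
\item $|Z\setminus Z'|\le|M|/L^{40}$.
\end{itemize}
The choice $Z'=Z$, $M=\emptyset$ is allowed, and we take $|M|$ as large as possible.
Let $P$ be the set of vertices that lie neither in $Z$ nor in a pair of $M$.

\begin{claim}\label{cl:left}
$|P|<\theta$.
\end{claim}

\begin{subproof}[Proof of Claim \ref{cl:left}]
Otherwise $P$ contains at least $\theta^2/3$ good pairs.
By maximality, each of them has a common $F$-neighbor in $Z'$, which is its only common $F$-neighbor.
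So some $w\in Z'$ is the common $F$-neighbor of at least $\theta^2/(3n)\ge t/(3L^{58})$ of these pairs.
These pairs form a graph on at most $\Delta$ vertices, so at least $t/(6L^{58}\Delta)\ge L^{40}$ of them are disjoint.
Adding these to $M$ and removing $w$ from $Z'$ contradicts maximality.
\end{subproof}

Thus $|Z'|=\omega-o(t)$ and $|M|=\frac12(n-\omega)-o(t)$.
Every vertex of $Z'$ is adjacent to a vertex of each pair in $M$.
Any two pairs in $M$ are joined by an edge, since a good pair does not have two common $F$-neighbors.
So the vertices of $Z'$ and the pairs in $M$ are the branch sets of a clique minor, which proves (a).

For (b), color black the vertices of $Z'$ and of $\lfloor\frac23|M|\rfloor$ pairs in $M$, and color the vertices of the other pairs white.
There are at least as many white vertices as black pairs.
While more than $2\Delta$ white vertices are unused, any black pair can be extended to a three-vertex path by an unused white vertex adjacent to both its members.
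These paths and the vertices of $Z'$ form an odd clique minor with $\omega+\frac13(n-\omega)-o(t)$ trees.
This proves (b), which in turn gives $n\le4t$.

For (c), fix $0<\eta<\frac14$.
It suffices to find $\frac12n-6\eta t$ trees when $t$ is large, so we may assume $n\ge\eta t$.
By Claim \ref{cl:low}, any two vertices have at most two common $F$-neighbors that are not low.
Hence $\sum d_F(w)(d_F(w)-1)\le2n^2$, where the sum is over the vertices $w$ that are not low.
So, with $\Gamma=2/\sqrt\eta$, at most $\eta n$ vertices have degree more than $\Gamma\sqrt n$ in $F$.
At most $4n^{7/8}$ vertices have more than $n^{1/8}$ low $F$-neighbors.
Discard the vertices of these two kinds.
Any two remaining vertices have at most $n^{1/8}+2$ common $F$-neighbors.

Color $N$ of the remaining vertices black and another $N$ white, where $N\ge\frac12(1-2\eta)n$.
Let $J$ consist of the edges of $H$ between black and white vertices.
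Declare $uu'$ and $ww'$ to conflict if $u,w$ are black and $uw,u'w'\in E(F)$.
Then $J$ has minimum degree at least $N-\Gamma\sqrt n$, and the three quantities in Theorem \ref{thm:conflict} are at most
\[
\Gamma^2n,\qquad \Gamma\sqrt n,\qquad (n^{1/8}+2)\,\Gamma\sqrt n,
\]
respectively.
For the last bound, note that two distinct edges differ in their black ends or in their white ends.
So Theorem \ref{thm:conflict} applies with $\Lambda=4\Gamma^2$.
It gives a matching of at least $(1-\eta)N\ge\frac12n-6\eta t$ edges with no conflict.
Any two of these edges have adjacent black ends or adjacent white ends, as required.
\end{proof}

\subsection{Larger half graphs}

Let $b_0=\lceil L^{19}\rceil$ and $K=\lfloor L^{70}\rfloor$.
In a nearly complete graph,
\begin{equation}\label{eq:common}
\text{given at most $2K$ vertices, all but fewer than $\theta/2$ vertices are adjacent to all of them,}
\end{equation}
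because $2K(\Delta+1)<\theta/2$.

\begin{lemma}\label{lem:tuple}
Let $3\le b<b_0$, and let $H$ be a nearly complete graph such that $F=\overline H$ contains no half graph of order $b+1$.
Then every $P\subseteq V(H)$ with $|P|\ge\theta$ contains a clique of size $b-1$ whose vertices have fewer than $K$ common $F$-neighbors.
\end{lemma}

\begin{proof}
Suppose that every clique of size $b-1$ in $P$ has at least $K$ common $F$-neighbors.
By \eqref{eq:common}, there are at least $(\theta/2)^{b-1}$ ordered cliques $(u_1,\dots,u_{b-1})$ in $P$.
So there are at least $(\theta/2)^{b-1}K(K-1)$ ways to choose such a clique together with an ordered pair $(w_1,w_2)$ of its common $F$-neighbors.
Since $b-1\ge2$,
\[
\Big(\frac{\theta}{2b}\Big)^{b-1}K(K-1)\ge\Big(\frac{\theta}{2b_0}\Big)^2K(K-1)\ge t^2L^{61}>|V(H)|^2.
\]
Hence some pair $(w_1,w_2)$ occurs with more than $b^{b-1}$ ordered cliques, and so has at least $b+1$ common $F$-neighbors.
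Take one of these cliques $(u_1,\dots,u_{b-1})$ and two further common $F$-neighbors $u_b,u_{b+1}$ of $w_1$ and $w_2$.
Since $K\ge b+3$, the clique has distinct common $F$-neighbors $w_3,\dots,w_{b+1}$ outside $\{w_1,w_2,u_b,u_{b+1}\}$.
Now $u_iw_j\in E(F)$ whenever $i+j\le b+2$, a contradiction.
\end{proof}

The following lemma contains all of our upper bounds for nearly complete graphs.

\begin{lemma}\label{lem:dense}
Let $H$ be a nearly complete graph with no odd $K_t$ minor.
Then $\ipw^*(H)\le t+o(t)$ and $\ipw(H)\le\frac32t+o(t)$.
If $H$ has no $K_t$ minor, then $\ipw(H)\le\frac43t+o(t)$.
\end{lemma}

\begin{proof}
Let $p$ be the parameter to be bounded, let $F=\overline H$, and let $H_{b_0}=H$.
For $b=b_0,b_0-1,\dots,3$, obtain $H_{b-1}$ from $H_b$ by applying Lemma \ref{lem:moves}(d) with half graphs of order $b$ for as long as possible.
Let $r_b$ be the number of these applications, and let $P_b=V(H_b)\setminus V(H_{b-1})$.
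Then $|P_b|=br_b$, and in particular $r_{b_0}\le t/L$.
For $2\le b<b_0$, the complement of $H_b$ contains no half graph of order $b+1$.
Let
\[
r=\sum_{b=3}^{b_0-1}r_b,\qquad n=|V(H_2)|,\qquad \omega=\omega(H_2).
\]
Then
\begin{equation}\label{eq:cost}
p(H)\le r+p(H_2)+t/L.
\end{equation}

\begin{claim}\label{cl:minors}
$H$ has a clique minor of order at least $r+\frac12(n+\omega)-o(t)$, an odd clique minor of order at least $\frac34r+\frac13(n+2\omega)-o(t)$, and an odd clique minor of order at least $r+\frac12n-o(t)$.
\end{claim}

\begin{subproof}[Proof of Claim \ref{cl:minors}]
We extend each of the three minors of $H_2$ given by Lemma \ref{lem:three} separately.
In each case we process $b=3,4,\dots,b_0-1$ in this order, so the minor built so far always lies in $H_b$.
While at least $\theta$ vertices of $P_b$ are unused, apply Lemma \ref{lem:tuple} to $H_b$ and these vertices.
This gives an unused clique $Q\subseteq P_b$ of size $b-1$ whose set $D$ of common $F$-neighbors in $H_b$ has size less than $K$.
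The further vertices chosen below are unused vertices of $P_b$, and they exist by \eqref{eq:common}.

For the first minor, choose $x$ adjacent to all of $Q\cup D$.
Every other vertex of $H_b$ is adjacent to a vertex of the clique $Q\cup\{x\}$, so we can add this clique as a branch set.

For the second minor, choose $x$ in the same way, and then choose $z$ adjacent to all of $Q\cup\{x\}$.
Add the star with white center $z$ and black leaves $Q\cup\{x\}$.
Every earlier tree has a black vertex, and that vertex is adjacent to a leaf of the new star.

For the third minor, we maintain that every tree has exactly one white vertex and at least one black vertex.
Fewer than $K$ of the trees meet $D$.
Choose $z$ adjacent to all of $Q$ and to the white vertices of these trees, and add the star with white center $z$ and black leaves $Q$.
An earlier tree meeting $D$ is joined to the new star by an edge between white vertices.
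Every other earlier tree has a black vertex outside $D$, which is adjacent to a vertex of $Q$.

The three constructions use $b$, $b+1$ and $b$ vertices at each step.
So from $P_b$ they obtain at least $r_b-\theta$, $\frac34r_b-\theta$ and $r_b-\theta$ new members, respectively.
Since $b_0\theta=o(t)$, the claim follows.
\end{subproof}

We now combine \eqref{eq:small}, \eqref{eq:cost} and Claim \ref{cl:minors}.
For $p=\ipw^*$, the third minor gives
\[
\ipw^*(H)\le r+\tfrac12n+o(t)\le t+o(t).
\]
For $p=\ipw$, the second minor gives
\[
\ipw(H)\le r+\tfrac12n+\omega+o(t)\le\tfrac32\big(\tfrac34r+\tfrac13(n+2\omega)\big)+o(t)\le\tfrac32t+o(t).
\]
Finally, $\ipw(H_2)\le\frac13n+\frac23(\frac12n+\omega)=\frac23(n+\omega)$ by \eqref{eq:small}.
So if $H$ has no $K_t$ minor, the first minor gives
\[
\ipw(H)\le\tfrac43\big(r+\tfrac12(n+\omega)\big)+o(t)\le\tfrac43t+o(t).\qedhere
\]
\end{proof}

\section{Examples and proofs of the main theorems}\label{sec:examples}

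The branch sets of size one in a clique minor form a clique.
Hence a clique minor of a graph $G$ has order at most
\begin{equation}\label{eq:had}
\tfrac12\big(|V(G)|+\omega(G)\big).
\end{equation}

\begin{proposition}\label{prop:girth}
There are graphs with no $K_t$ minor and with $\itw^*\ge(1-o(1))t$.
\end{proposition}

\begin{proof}
Joret and Wood \cite{JW} proved that if $\overline G$ has girth at least five, then every tree-decomposition of $G$ has a bag of size at least $|V(G)|-2$.
The hypothesis passes to induced subgraphs, so induction on $|V(G)|$ gives $\itw^*(G)\ge\frac12(|V(G)|-\omega(G))$ for every such $G$.
By the probabilistic construction of Erd\H{o}s \cite{Erdos}, there are $n$-vertex graphs $G$ of this kind with $\omega(G)=o(n)$.
By \eqref{eq:had}, we can choose $n=(2-o(1))t$ so that $G$ has no $K_t$ minor.
\end{proof}

Let $O_m$ be obtained from $K_{2m}$ by deleting a perfect matching.
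These graphs are among the extremal examples in \cite{iterated}.

\begin{proposition}\label{prop:party}
We have $\itw(O_m)\ge2m$.
Every clique minor of $O_m$ has order at most $\frac32m$, and every odd clique minor has order at most $\frac43m$.
\end{proposition}

\begin{proof}
An induced subgraph of $O_m$ with $k$ vertices has minimum degree at least $k-2$.
So each of its tree-decompositions has a bag of size at least $k-1$, and by induction its iterated tree-width is at least $k$.
The bound for clique minors follows from \eqref{eq:had}.

Consider an odd clique minor with $a$ one-vertex trees and $a'$ two-vertex trees.
The one-vertex trees form a clique and have the same color, say black.
The black vertex of each two-vertex tree is adjacent to all of them, so $a'\le2(m-a)$.
Hence the number of trees is at most $a+a'+\frac13(2m-a-2a')\le\frac43m$.
\end{proof}

We can now prove the two theorems from the introduction.

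\mainminor*

\begin{proof}
A graph with no $K_t$ minor has no odd $K_t$ minor, so the upper bounds follow from Lemmas \ref{lem:reduce} and \ref{lem:dense}.
By \eqref{eq:small}, the lower bounds follow from Proposition \ref{prop:girth} and from Proposition \ref{prop:party} with $m=\lceil\frac23t\rceil-1$.
\end{proof}

\mainodd*

\begin{proof}
Lemmas \ref{lem:reduce} and \ref{lem:dense} give the upper bounds on $\ipw^*$ and $\ipw$.
Proposition \ref{prop:girth} gives the lower bound on $\itw^*$, and Proposition \ref{prop:party} with $m=\lceil\frac34t\rceil-1$ gives the lower bound on $\itw$.
The remaining four bounds follow from $\itw^*\le\ipw^*$ and $\itw\le\ipw$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Our theorems determine the maxima only up to an additive $o(t)$.
They do not give exact values, and for small $t$ they do not improve the bounds of \cite{iterated}.
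The graphs $O_m$ show that the maximum of $\ipw$ is at least $\frac43t-2$ for graphs with no $K_t$ minor and at least $\frac32t-2$ for graphs with no odd $K_t$ minor.
We expect that these examples are nearly extremal.

\begin{conjecture}
There is a constant $C$ such that $\ipw(G)\le\frac43t+C$ for every graph $G$ with no $K_t$ minor, and $\ipw(G)\le\frac32t+C$ for every graph $G$ with no odd $K_t$ minor.
\end{conjecture}

For $\ipw^*$, the examples in Proposition \ref{prop:girth} fall short of $t$ by roughly the independence number of a graph of girth five, which grows with $t$.
So it is natural to ask whether the error term can be dropped from the upper bound.

\begin{question}
Does every graph $G$ with no odd $K_t$ minor satisfy $\ipw^*(G)\le t-1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{DP} M.~Delcourt and L.~Postle. Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings. arXiv:2204.08981, 2022.

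\bibitem{DMW} V.~Dujmovi\'c, P.~Morin, and D.~R. Wood. Layered separators in minor-closed graph classes with applications. \emph{J. Combin. Theory Ser. B}, 127:111--147, 2017.

\bibitem{Erdos} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.}, 11:34--38, 1959.

\bibitem{GGRSV} J.~Geelen, B.~Gerards, B.~Reed, P.~Seymour, and A.~Vetta. On the odd-minor variant of Hadwiger's conjecture. \emph{J. Combin. Theory Ser. B}, 99:20--29, 2009.

\bibitem{GJKKL} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn, and L.~Lichev. Conflict-free hypergraph matchings. \emph{J. Lond. Math. Soc.}, 109, 2024.

\bibitem{GSW} M.~Gorsky, M.~T. Seweryn, and S.~Wiederrecht. Polynomial bounds for the Graph Minor Structure Theorem. arXiv:2504.02532, 2025.

\bibitem{iterated} F.~Illingworth, N.~Karol, C.-H. Liu, P.~Micek, B.~Mohar, S.~Norin, R.~Steiner, and D.~R. Wood. Iterated treewidth. arXiv:2612.04784, 2026.

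\bibitem{JW} G.~Joret and D.~R. Wood. Nordhaus--Gaddum for treewidth. \emph{European J. Combin.}, 33:488--490, 2012.

\bibitem{Kostochka} A.~V. Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. \emph{Combinatorica}, 4:307--316, 1984.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.}, 3:50--57, 1954.

\bibitem{KN} M.~Krivelevich and R.~Nenadov. Complete minors in graphs without sparse cuts. \emph{Int. Math. Res. Not.}, 2021.

\bibitem{KS} M.~Krivelevich and B.~Sudakov. Minors in expanding graphs. \emph{Geom. Funct. Anal.}, 19:294--331, 2009.

\bibitem{KSSW} M.~K\"uhn, L.~Sauermann, R.~Steiner, and Y.~Wigderson. Disproof of the odd Hadwiger conjecture. Preprint, 2025.

\bibitem{Mader} W.~Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg}, 37:86--97, 1972.

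\bibitem{PST} M.~D. Plummer, M.~Stiebitz, and B.~Toft. On a special case of Hadwiger's conjecture. \emph{Discuss. Math. Graph Theory}, 23:333--363, 2003.

\bibitem{Thomas} R.~Thomas. A Menger-like property of tree-width: the finite case. \emph{J. Combin. Theory Ser. B}, 48:67--76, 1990.

\bibitem{Thomason} A.~Thomason. An extremal function for contractions of graphs. \emph{Math. Proc. Cambridge Philos. Soc.}, 95:261--265, 1984.

\end{thebibliography}

\end{document}
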